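# Ground States and Correlation Functions of the Symplectic Integrable Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact ground states of the infinite antiferromagnetic chain defined by the vector representation of $U_q(\widehat{\mathfrak{sp}}_{2n})$, for all $n\ge2$ and $0<q<1$. Type $C$ is the one classical series whose vector representation has a non-perfect crystal, and it has remained outside the vertex operator method. We show that half of the chain is described by level one modules of $U_q(\widehat{\mathfrak{sp}}_{2n})$ coupled to coset spaces of $U_q(\widehat{\mathfrak{sl}}_n)$. This gives $2n$ pure ground states, a spectral gap, the entanglement spectrum, and trace formulas for all local correlation functions. As $q\to1$ one obtains ground states of the $\mathfrak{sp}_{2n}$-invariant chain.

## 1 Introduction

Correlation functions are a principal goal in the theory of quantum integrable models with $\mathfrak g$- or $U_q(\mathfrak g)$-invariant $R$-matrices. One approach to them goes through Bethe vectors. With scalar products and form factors in view, Liashyk and Pakuliak [20] expressed the Gauss coordinates of monodromy matrices of types $A$, $B$, $C$ and $D$ through currents. Bethe vectors for the four series were then constructed in [21, 22].

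Another approach starts from the infinite chain [5, 13]. Half of a massive chain is identified with a highest weight module, and correlation functions become traces of vertex operators. This method has been applied to the vector representations of types $A$, $B$ and $D$ [6, 18]. Related difference equations give short-range correlators of the isotropic $SU(n)$ and $O(n)$ chains [1, 25, 26], see also [17].

The method requires a perfect crystal [15]. The vector representation of type $C$ does not have one, and its half-infinite paths form an infinite sum of highest weight crystals [10]. The $\mathfrak{sp}_{2n}$-invariant chain is exceptional in the Bethe ansatz as well, and the computation of its energy needs special arguments [24, 27]. We know of no earlier formula, even a conjectural one, for the general ground state correlation functions of the symplectic chain.

This paper gives such a formula and proves it. The starting point is that level one vertex operators of $U_q(\widehat{\mathfrak{sp}}_{2n})$ and level two vertex operators of $U_q(\widehat{\mathfrak{sl}}_n)$ have proportional exchange matrices. Behind this lies the $\mathfrak{gl}_n$ block of the symplectic $R$-matrix, which is also used in [20]. It allows us to turn the ground state of the $\mathfrak{sl}_n$ chain into a ground state of the $\mathfrak{sp}_{2n}$ chain. The result is Theorem 5.1. In contrast with the perfect case, the density matrix of the half-chain contains two different temperatures.

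Several ingredients come from earlier work. Vertex operators and their difference equation are due to Frenkel and Reshetikhin [8]. Their restriction to coset spaces is due to Jimbo, Miwa and Ohta [14]. Reducible half-chain spaces occur for alternating spins [11], and coincidences between face weights are familiar from level-rank duality [19]. Products of vertex operators are usually treated as formal series in $q$ or by analytic continuation [4, 7]. We need them as bounded operators, and we prove the required estimates.

Section 2 fixes the algebras and the Hamiltonian. Section 3 compares the two families of vertex operators. Section 4 constructs the half-infinite chain, and Section 5 states the main result. The Hilbert space properties of vertex operators are proved in Appendix A, and the main theorem in Appendices B and C.

## 2 Quantum affine algebras and the symplectic chain

### 2.1 The algebras and their vector representations

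Fix $n\ge2$ and $q=e^{-\eta}$ with $\eta>0$. Type $A$ will mean $\widehat{\mathfrak{sl}}_n$ and type $C$ will mean $\widehat{\mathfrak{sp}}_{2n}$. In both cases $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $0<i<n$. The other data are:

- in type $A$, $(\varepsilon_i,\varepsilon_j)=\delta_{ij}-1/n$ and $\alpha_0=\delta-\varepsilon_1+\varepsilon_n$;
- in type $C$, $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$, $\alpha_n=2\varepsilon_n$ and $\alpha_0=\delta-2\varepsilon_1$.

We write $\Lambda_i$ for the fundamental weights and $\rho$ for their sum. A bar denotes the finite part of a weight. The number $g=(\delta,\rho)$ equals $n$ in type $A$ and $2n+2$ in type $C$.

Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U$ has generators $e_i$, $f_i$, $k_i^{\pm1}$, where $k_i$ acts on a vector of weight $\xi$ by $q^{(\alpha_i,\xi)/2}$. They satisfy the weight relations, the Serre relations and
$$[e_i,f_j]=\delta_{ij}\frac{k_i^2-k_i^{-2}}{q_i-q_i^{-1}} .$$
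The coproduct is $\Delta k_i=k_i\otimes k_i$ and $\Delta x_i=x_i\otimes k_i^{-1}+k_i\otimes x_i$ for $x_i=e_i,f_i$. A module is *unitary* if $e_i^*=f_i$ and $k_i^*=k_i$. Tensor products of unitary modules are unitary.

In type $A$ the vector representation $V$ has an orthonormal basis $v_1,\dots,v_n$ of weights $\varepsilon_i$, with $e_i=E_{i,i+1}$ and $e_0=E_{n,1}$. In type $C$ we add vectors $v_{\bar\imath}$ of weight $-\varepsilon_i$, where $\bar\imath=2n+1-i$, and set
$$e_i=E_{i,i+1}+E_{\overline{i+1},\bar\imath}\quad(0<i<n),\qquad e_n=E_{n,\bar n},\qquad e_0=E_{\bar1,1}.$$
In both cases $f_i=e_i^*$ and $e_i^2=0$, and the $e_i$ arrange the basis into a single cycle.

The module $V(z)$ is obtained by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. The unitary module $V^\vee$ is obtained by $e_i\mapsto-f_i$, $f_i\mapsto-e_i$, $k_i\mapsto k_i^{-1}$.

### 2.2 $R$-matrix and Hamiltonian

The intertwiner $V(z_1)\otimes V(z_2)\to V(z_2)\otimes V(z_1)$ is [12]
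$$\check R(z)=P_+-u(z)P_-+\frac{z-q^{2n+2}}{1-q^{2n+2}z}\,P_0,\qquad u(z)=\frac{q^2-z}{1-q^2z},\qquad z=\frac{z_1}{z_2}.$$
Here $P_+$ and $P_-$ project orthogonally onto the components of $V\otimes V$ with highest weights $2\varepsilon_1$ and $\varepsilon_1+\varepsilon_2$. The projector $P_0$ onto the remaining singlet occurs only in type $C$.

The matrix $\check R(z)$ is unitary for $|z|=1$, fixes each $v_s\otimes v_s$, and satisfies $\check R(1)=1$. Let $s<t$, with $t\ne\bar s$ in type $C$. In the basis $v_s\otimes v_t$, $v_t\otimes v_s$ it has the same block in both types:
$$\check R(z)=\frac1{1-q^2z}\begin{pmatrix}(1-q^2)z&q(1-z)\\ q(1-z)&1-q^2\end{pmatrix}.\tag{2.1}$$

We also use the additive parameter $x$ given by $z=q^{-2x}$. The symplectic chain has the formal Hamiltonian $\mathsf H=\sum_{j\in\mathbb Z}\mathsf h_{j,j+1}$, where $\check R$ is of type $C$ and
$$\mathsf h=-\frac{d\check R}{dx}\Big|_{x=0}=-2\eta\big(\coth\eta\;P_-+\coth((n+1)\eta)\,P_0\big).\tag{2.2}$$
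As $q\to1$ this tends to
$$\mathbf P-1+\frac{\mathbf Q}{n+1},\tag{2.3}$$
where $\mathbf P$ is the permutation and $\mathbf Q=2nP_0$. This is the Hamiltonian density of the $\mathfrak{sp}_{2n}$-invariant $R$-matrix of [20].

Let $\mathcal A$ be the quasi-local $C^*$-algebra of the chain and $\mathcal A_{\le j}$ the algebra of the sites $\le j$. A state $\omega$ on $\mathcal A$ is a *ground state* if $\omega(X^*[\mathsf H,X])\ge0$ for every local $X$. A periodic ground state minimizes the energy per site [2, Section 6.2].

## 3 Vertex operators and their exchange matrices

### 3.1 Vertex operators on Hilbert spaces

Let $\lambda$ be a dominant integral weight, taken modulo $\delta$, with $\ell=(\delta,\lambda)>0$. The irreducible module $V(\lambda)$ is unitary and has the classical character. Denote its unit highest vector by $v_\lambda$ and its Hilbert completion by $H_\lambda$. Define $L_0$ by
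$$[L_0,f_i]=\delta_{i0}f_i,\qquad L_0v_\lambda=h_\lambda v_\lambda,\qquad h_\lambda=\frac{(\bar\lambda,\bar\lambda+2\bar\rho)}{2(\ell+g)} .$$
Let $\bar\rho$ act on weight $\xi$ by $(\bar\rho,\bar\xi)$, and put
$$D=gL_0-\bar\rho,\qquad Z_\lambda=\operatorname{Tr}q^{2D},\qquad \mathsf r_\lambda=q^{2D}/Z_\lambda .$$
Then $q^Df_iq^{-D}=q_if_i$.

Let $U_i$ be generated by $e_i$, $f_i$ and all $k_j^{\pm1}$. For each $i$, the Hilbert spaces on which $U$ acts below are Hilbert sums of finite-dimensional unitary $U_i$-modules. A bounded operator is an *intertwiner* if it commutes with each $U_i$ on $U_i$-finite vectors. Products and adjoints of intertwiners are intertwiners. Schur's lemma holds for the $H_\lambda$, because an intertwiner sends a highest vector to a singular vector.

Write $\lambda\to\mu$ if $\mu$ is dominant and $\mu-\lambda$ is a weight of $V$.

**Proposition 3.1.** *In both types, for $\lambda\to\mu$ there is an isometric intertwiner*
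$$\Phi^{\lambda\mu}=\sum_s\Phi^{\lambda\mu}_s\otimes v_s\colon H_\mu\to H_\lambda\otimes V,$$
*unique up to a phase. The operators $\Psi_s^{\lambda\mu}=\mathsf r_\lambda^{-1/2}\Phi_s^{\lambda\mu}\mathsf r_\mu^{1/2}$ are bounded, and the following holds.*

*(i) The sum of the $\Phi^{\lambda\mu}$ over $\mu$ is a unitary map $\bigoplus_\mu H_\mu\to H_\lambda\otimes V$. The sum over $\lambda$ of the maps $\sum_s(\Psi_s^{\lambda\mu})^*\otimes v_s$ is a unitary intertwiner $\bigoplus_\lambda H_\lambda\to H_\mu\otimes V^\vee$.*

*(ii) The operators $z^{L_0}\Phi_sz^{-L_0}$ and $z^{-L_0}\Psi_sz^{L_0}$ are uniformly bounded for $1\le|z|\le q^{-1}$. If $v$ is an eigenvector of $L_0$ and $|z|<q^{-1}$, then $z^{L_0}\Psi_sv\in H_\lambda$.*

The proof is in Appendix A. For an operator $O$ between graded spaces we write $O(z)=z^{L_0}Oz^{-L_0}$. Fractional powers of $z$ are defined through $x$.

Let $|z_1|=|z_2|=1$ and fix $\lambda,\nu$. By (i), the products $\Phi^{\lambda\mu}(z_1)\Phi^{\mu\nu}(z_2)$ form an orthonormal basis of the intertwiners $H_\nu\to H_\lambda\otimes V(z_1)\otimes V(z_2)$. Hence there is a unitary *exchange matrix* $W$ with
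$$\check R(z_1/z_2)\,\Phi^{\lambda\mu}(z_1)\Phi^{\mu\nu}(z_2)=\sum_{\mu'}\Phi^{\lambda\mu'}(z_2)\Phi^{\mu'\nu}(z_1)\,W_{\mu'\mu}(z_1/z_2).\tag{3.1}$$

Define two-point functions $G^\mu$ by
$$\sum_{s,t}\big\langle v_\lambda,\Phi_s^{\lambda\mu}(z_1)\Phi_t^{\mu\nu}(z_2)v_\nu\big\rangle\,v_s\otimes v_t=(z_1z_2)^{(h_\lambda-h_\nu)/2}G^\mu(y),\qquad y=z_2/z_1 .$$
The function $G^\mu(y)$ is $y^{h_\mu-(h_\lambda+h_\nu)/2}$ times a power series with nonzero constant term. By (ii) the series converges for $|y|<q^{-1}$. It is annihilated by $\Delta e_i$ whenever $(\lambda,\alpha_i)=0$.

An intertwiner is determined by its vacuum matrix element. So the $G^\mu(z)$ are linearly independent for $|z|=1$, and $W$ is characterized by
$$\check R(z)G^\mu(1/z)=\sum_{\mu'}G^{\mu'}(z)W_{\mu'\mu}(z).\tag{3.2}$$

In our conventions the quantum Knizhnik–Zamolodchikov equation [8] reads
$$G(py)=q^{-(\varepsilon_1,\varepsilon_1)}\,\theta(py)\,\check R(py)\,\Pi\,G(y),\qquad p=q^{2(\ell+g)},\tag{3.3}$$
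where $\Pi(v\otimes w)=q^{(\bar\lambda+\bar\rho,\ \mathrm{wt}\,v-\mathrm{wt}\,w)}\,w\otimes v$. The scalar factor $\theta$ of the universal $R$-matrix [3, 8] is
$$\theta(z)=\exp\sum_{k\ge1}\frac{z^k}{k}\,\vartheta(q^{2k}),\qquad \vartheta^A(t)=\frac{(1-t)(1-t^{n-1})}{1-t^n},\qquad \vartheta^C(t)=\frac{(1-t)(1+t^n)}{1+t^{n+1}} .\tag{3.4}$$

### 3.2 Level one for $U_q(\widehat{\mathfrak{sp}}_{2n})$ and level two for $U_q(\widehat{\mathfrak{sl}}_n)$

In type $C$ the level one weights are $\Lambda_a$ with $0\le a\le n$, and $\ell=2$. We have $\Lambda_a\to\Lambda_b$ exactly when $b=a\pm1$. We write $H^C_a$, $\mathsf r^C_a$, $Z^C_a$, $h^C_a$ and $\Phi^{C,ab}$ for the corresponding objects.

In type $A$, with indices of $\Lambda$ read modulo $n$, put
$$\nu(j,a)=\Lambda_{(j-a)/2}+\Lambda_{(j+a)/2},\qquad 0\le a\le n,\quad a\equiv j \pmod 2 .$$
For fixed $j\in\mathbb Z$ this lists once each level two weight congruent to $\Lambda_0+\Lambda_j$ modulo roots. Again $\nu(j-1,a)\to\nu(j,b)$ exactly when $b=a\pm1$. Denote this vertex operator by $\Phi^{A,ab}$. Its phase may depend on $j$ modulo $2n$.

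Direct calculation gives
$$h^C_a=\frac a2-\frac{a(a+2)}{4(n+2)},\qquad h_{\nu(j,a)}\equiv\frac j2-\frac{j^2}{4n}-\frac{a(a+2)}{4(n+2)}\pmod{\mathbb Z}.\tag{3.5}$$

In both families an exchange matrix is thus attached to two end heights $a,c$. Its rows and columns are labelled by the intermediate heights $b$.

**Proposition 3.2.** *The phases of the $\Phi^{A,ab}$ can be chosen so that*
$$W^C(z)=\kappa(z)\,W^A(z),$$
*with one scalar function $\kappa$ for all $j$, $a$ and $c$.*

*Proof.* Put $p=q^{2n+4}$. The step of (3.3) is $p$ in type $A$ and $p^2$ in type $C$. We show that the second equation is the first one iterated twice, up to a scalar.

*Type $A$.* Replacing $L_0$ by $D/g$ in the definition of $\Phi(z)$ changes $\check R$ by diagonal factors and leaves $W$ intact. The operator $D$ is invariant under rotations of the Dynkin diagram. Indeed, $[D,f_i]=f_i$, and its lowest eigenvalue depends only on $\ell$ and $|\bar\lambda-\ell\bar\rho/g|$. So rotations preserve $W$, up to the phases of the vertex operators.

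We may therefore take $\lambda=\Lambda_0+\Lambda_{n-a}$ if $c\ge a$, and $\lambda=\Lambda_0+\Lambda_a$ if $c=a-2$. Put $S(y)=\check R(py)\Pi$. There are three cases.

- If $c=a\pm2$, then $G^A$ is a multiple of $v_1\otimes v_2-q\,v_2\otimes v_1$, and $S(y)=u(py)$.
- If $c=a\in\{0,n\}$, then $G^A$ is a multiple of $v_1\otimes v_1$, and $S(y)=1$.
- If $0<c=a<n$, put $m=n+1-a$. Then $G^A$ lies in the span of $v_1\otimes v_m$ and $v_m\otimes v_1$, where $\Pi$ acts by $\Pi_m=\begin{pmatrix}0&q^{-m}\\q^m&0\end{pmatrix}$.

*Type $C$.* We construct functions $\Gamma^b$, with values in the same line or plane, which satisfy (3.2) with the matrix $W^C$ and
$$\Gamma(p^2y)=\frac{\theta^C(p^2y)}{q\,u(py)}\,S(py)S(y)\,\Gamma(y).\tag{3.6}$$

If $c=a\pm2$, then $G^C$ is a multiple of $v_s\otimes v_{s+1}-q\,v_{s+1}\otimes v_s$, with $s=a+1$ or $s=\bar a$. On this vector $\check R(p^2y)\Pi=u(p^2y)$, so we take $\Gamma=G^C$.

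If $c=a$, write $G^C=\sum_i(A_i\,v_i\otimes v_{\bar\imath}+B_i\,v_{\bar\imath}\otimes v_i)$. For $0<i<n$ we have
$$q^{1/2}\Delta e_i\,G^C=(qA_i+A_{i+1})\,v_i\otimes v_{\overline{i+1}}+(B_i+qB_{i+1})\,v_{\overline{i+1}}\otimes v_i .$$
This vanishes for $i\ne a$. In the same way $B_n=-q^2A_n$ if $a\neq n$, and $A_1=-q^2yB_1$ if $a\ne0$. So $G^C$ is determined by the coordinates $(A_{a+1},B_a)$, and
$$A_a=-q^{2a}yB_a,\qquad B_{a+1}=-q^{2n-2a}A_{a+1}.$$
The vector $\Pi G^C$ satisfies the same conditions with $y$ replaced by $1/(p^2y)$. Its coordinates are $(-A_{a+1},-wB_a)$, where $w=py$.

For $0<a<n$ take $\Gamma=q^{1/2}\Delta e_a\,G^C$. In these coordinates $\Gamma=E(y)G^C$, where
$$E(y)=\begin{pmatrix}1&-q^{-2m-1}w\\-q^{2m-1}&1\end{pmatrix}.$$
Since $\check R$ is an intertwiner, $\Gamma$ satisfies (3.2) with the block (2.1). Multiplying matrices, we find
$$E\Big(\frac1{p^2y}\Big)\begin{pmatrix}-1&0\\0&-w\end{pmatrix}E(y)^{-1}=\frac1{q^2-w}\begin{pmatrix}1-q^2&q^{1-2m}(1-w)\\q^{1+2m}(1-w)&(1-q^2)w\end{pmatrix}=\frac{\Pi_m\check R(w)\Pi_m}{u(w)} .$$
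Together with (3.3), this gives (3.6).

For $a=n$ only the coordinate $B_n$ remains. We apply $q\Delta e_n$, which gives $E(y)=1-q^{-2}w$. For $a=0$ only $A_1$ remains. We apply $q(z_1z_2)^{-1/2}\Delta e_0$, which gives $E(y)=y^{-1/2}(1-q^{-2}w)$. In both cases $\Gamma$ is a multiple of some $v_s\otimes v_s$, and $E(1/(p^2y))\,\Pi\,E(y)^{-1}=1/u(w)$. So (3.6) holds again.

*Comparison.* The scalar in (3.6) does not depend on $a,c$. Hence there is one series $f(y)=y^\alpha(1+O(y))$, with $\alpha$ real, such that every $\Gamma^b/f$ solves the twice iterated type $A$ equation.

A solution of that equation of the form $y^\beta(\text{power series})$, with $\beta$ real, is determined up to a factor by its leading exponent. This is clear on a line. On the plane, the two possible exponents are those of $G^{A,a+1}$ and $G^{A,a-1}$, and the first exceeds the second by $m/(n+2)\notin\mathbb Z$. By (3.5) the exponents of $\Gamma^{a+1}$ and $\Gamma^{a-1}$ have the same difference. Therefore $\Gamma^b=C_bfG^{A,b}$ with constants $C_b\ne0$.

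In particular, $y^{-\alpha}f$ is meromorphic for $|y|<q^{-1}$. Now (3.2) gives
$$W^C_{b'b}(z)=\kappa(z)\,\frac{C_b}{C_{b'}}\,W^A_{b'b}(z),\qquad \kappa(z)=\frac{f(1/z)}{f(z)} .$$
The two off-diagonal entries of a unitary $2\times2$ matrix have equal modulus. So $|C_{a+1}|=|C_{a-1}|$, unless $W^A$ is diagonal, in which case the constants play no role.

For $a=1,\dots,n-1$ in turn, and for each $j$, we remove the phase $C_{a+1}/C_{a-1}$ by changing the phase of $\Phi^{A,a,a+1}$. This does not affect the matrices already treated. $\square$

## 4 Coset spaces and the half-infinite chain

Let $\Phi^{(1)}\colon H_{\Lambda_j}\to H_{\Lambda_{j-1}}\otimes V$ be the level one vertex operator of type $A$. It is unitary. Its exchange matrix is a scalar $K_1(z)$, which is independent of $j$ by rotation invariance.

Decompose the level two module
$$H_{\Lambda_0}\otimes H_{\Lambda_j}=\bigoplus_aH_{\nu(j,a)}\otimes M_{j,a}.\tag{4.1}$$
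On the right, the total grading $L_0\otimes1+1\otimes L_0$ takes the form $L_0\otimes1+1\otimes L^M$. This defines $L^M$ on the coset spaces $M_{j,a}$. Their graded dimensions are the classical branching functions, so $L^M\ge0$ by the coset construction [9]. We also have
$$\mathsf r_{\Lambda_0}\otimes\mathsf r_{\Lambda_j}=\bigoplus_a\mathsf r_{\nu(j,a)}\otimes\mathsf s_{j,a},\qquad \mathsf s_{j,a}=\frac{Z_{\nu(j,a)}}{Z_{\Lambda_0}Z_{\Lambda_j}}\,q^{2nL^M}.$$

By Proposition 3.1(i) and Schur's lemma,
$$1\otimes\Phi_s^{(1)}=\sum_{a,b}\Phi_s^{A,ab}\otimes\varphi^{ab},\qquad 1\otimes\Psi_s^{(1)}=\sum_{a,b}\Psi_s^{A,ab}\otimes\psi^{ab},\tag{4.2}$$
where $\psi^{ab}=\mathsf s_{j-1,a}^{-1/2}\varphi^{ab}\mathsf s_{j,b}^{1/2}$, and the maps
$$(\varphi^{ab})_a\colon M_{j,b}\to\bigoplus_{a=b\pm1}M_{j-1,a},\qquad (\psi^{ab\,*})_b\colon M_{j-1,a}\to\bigoplus_{b=a\pm1}M_{j,b}\tag{4.3}$$
are unitary. Substitute (4.2) into the exchange relation of $\Phi^{(1)}$ and use (3.1). This gives
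$$\sum_bW^A_{b'b}(z_1/z_2)\,\varphi^{ab}(z_1)\varphi^{bc}(z_2)=K_1(z_1/z_2)\,\varphi^{ab'}(z_2)\varphi^{b'c}(z_1).\tag{4.4}$$

We now replace the level two modules of type $A$ by the level one modules of type $C$. Put
$$\mathcal H_j=\bigoplus_aH^C_a\otimes M_{j,a},\qquad L=L_0\otimes1+1\otimes L^M,\qquad \mathbf r_j=\bigoplus_a\mathsf r^C_a\otimes\mathsf s_{j,a},$$
$$\boldsymbol\Phi_s=\sum_{a,b}\Phi_s^{C,ab}\otimes\varphi^{ab},\qquad \boldsymbol\Psi_s=\sum_{a,b}\Psi_s^{C,ab}\otimes\psi^{ab}\qquad(1\le s\le2n).$$
The last two operators map $\mathcal H_j$ to $\mathcal H_{j-1}$, and their spectral parameter is introduced with $L$. All these data have period $2n$ in $j$. The operator $\mathbf r_j$ is injective, has trace one and commutes with $L$. The eigenspaces of $L$ are finite-dimensional. By (3.5), its spectrum on $\mathcal H_j$ lies in one coset of $\mathbb Z$.

**Proposition 4.1.** *The operators $\boldsymbol\Phi_s$ and $\boldsymbol\Psi_s$ have property (ii) of Proposition 3.1, with $L$ in place of $L_0$. They satisfy*
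$$\sum_s\boldsymbol\Phi_s^*\boldsymbol\Phi_s=1,\quad \boldsymbol\Phi_s\boldsymbol\Phi_t^*=\delta_{st},\quad \sum_s\boldsymbol\Psi_s\boldsymbol\Psi_s^*=1,\quad \boldsymbol\Psi_s^*\boldsymbol\Psi_t=\delta_{st},\quad \boldsymbol\Phi_s\mathbf r_j^{1/2}=\mathbf r_{j-1}^{1/2}\boldsymbol\Psi_s .\tag{4.5}$$
*For $|z_1|=|z_2|=1$, with the $R$-matrix of type $C$ and $K=\kappa K_1$,*
$$\check R(z_1/z_2)\,\boldsymbol\Phi(z_1)\boldsymbol\Phi(z_2)=K(z_1/z_2)\,\boldsymbol\Phi(z_2)\boldsymbol\Phi(z_1).\tag{4.6}$$

*Proof.* Take a nonzero matrix element of the first tensor factor in (4.2). This shows that $\varphi$ and $\psi$ inherit property (ii) from the level one operators. The property then passes to tensor products. Relations (4.5) follow from Proposition 3.1(i) and (4.3). Relation (4.6) follows from (3.1), Proposition 3.2 and (4.4). $\square$

## 5 Ground states and correlation functions

The product of $m$ operators $\boldsymbol\Phi$ is a unitary map $\boldsymbol\Phi^{[m]}\colon\mathcal H_j\to\mathcal H_{j-m}\otimes V^{\otimes m}$. For $X$ supported on the sites $j-m+1,\dots,j$, put
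$$\pi_j(X)=\boldsymbol\Phi^{[m]*}(1\otimes X)\boldsymbol\Phi^{[m]},\qquad \omega(X)=\operatorname{Tr}\big(\mathbf r_j\,\pi_j(X)\big).$$
By (4.5), $\pi_j$ is a representation of $\mathcal A_{\le j}$, and $\sum_s\boldsymbol\Phi_s\mathbf r_j\boldsymbol\Phi_s^*=\mathbf r_{j-1}$. So $\omega(X)$ does not depend on $j$ or $m$, and $\omega$ is a state on $\mathcal A$. On the sites $1,\dots,m$ it is given by
$$\begin{aligned}\omega(E_{t_1s_1}\otimes\dots\otimes E_{t_ms_m})=\sum\ &\operatorname{Tr}\Big(\mathsf r^C_{a_m}\big(\Phi_{t_1}^{C,b_0b_1}\cdots\Phi_{t_m}^{C,b_{m-1}b_m}\big)^*\,\Phi_{s_1}^{C,a_0a_1}\cdots\Phi_{s_m}^{C,a_{m-1}a_m}\Big)\\ \times\ &\operatorname{Tr}\Big(\mathsf s_{m,a_m}\big(\varphi^{b_0b_1}\cdots\varphi^{b_{m-1}b_m}\big)^*\,\varphi^{a_0a_1}\cdots\varphi^{a_{m-1}a_m}\Big).\end{aligned}\tag{5.1}$$
The sum runs over pairs of paths in $\{0,\dots,n\}$ with steps $\pm1$, such that $a_0=b_0$ is even and $a_m=b_m$.

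**Theorem 5.1.** *Let $n\ge2$ and $0<q=e^{-\eta}<1$.*

*(i) The state (5.1) is a pure ground state of the Hamiltonian (2.2), and it has a spectral gap. For every local $X$,*
$$\omega(X^*[\mathsf H,X])\ge\gamma\,\big(\omega(X^*X)-|\omega(X)|^2\big),\qquad \gamma=\frac{\pi^2}{\cosh^2(\pi^2/2\eta)} .$$

*(ii) The representation $\pi_j$ is irreducible. Thus the density matrix of the half-chain is*
$$\mathbf r_j=\bigoplus_a\frac{Z_{\nu(j,a)}}{Z^C_aZ_{\Lambda_0}Z_{\Lambda_j}}\ q^{(4n+4)L_0-2\bar\rho}\otimes q^{2nL^M}.\tag{5.2}$$

*(iii) The state $\omega$ has exactly $2n$ distinct translates.*

*(iv) The ground state energy per site is*
$$-2\eta\coth\eta+\frac\eta n+4\eta\sum_{k\ge1}F(q^{2k}),\qquad F(t)=\frac{t^n(1-t)(1-t+t^{n+1})}{(1-t^n)(1+t^{n+1})} .$$

Parts (i)–(iii) are proved in Appendix B and part (iv) in Appendix C.

The operator $L=L_0+L^M$ shifts the spectral parameter, so it plays the role of the corner transfer matrix generator. In the perfect case the half-chain density matrix is an exponential of this generator, up to a Cartan factor [13]. In (5.2) its two summands enter with the different coefficients $4n+4$ and $2n$.

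**Corollary 5.2.** *Every weak-$*$ limit point of the states (5.1) as $q\to1$ is a ground state of the $\mathfrak{sp}_{2n}$-invariant chain (2.3). The ground state energy per site of that chain is*
$$-2+2\int_0^1F(t)\,\frac{dt}t .$$

*Proof.* The density (2.2) converges in norm to (2.3). So the ground state inequality, the periodicity and the mean energy pass to the limit. The series in (iv) is a Riemann sum. $\square$

For $n=2$ this energy equals $-\frac13-\frac43\ln2-\frac{2\pi}{9\sqrt3}$.

## Conclusion

We have described $2n$ ground states of the symplectic chain and all their local correlation functions. The construction replaces the single highest weight module of the perfect case by the space $\bigoplus_aH^C_a\otimes M_{j,a}$. Its second factors come from the algebra of type $A$ attached to the short simple roots.

We have not proved that there are no other periodic ground states. We also have not shown that (5.1) converges as $q\to1$ without passing to a subsequence. The short simple roots form a subsystem of type $A$ in $B_n$, $F_4$ and $G_2$ as well, and we expect a similar construction for the non-perfect chains of these types.

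## A Proof of Proposition 3.1

### A.1 The Casimir identity

Let $U^+$ be generated by the $e_i$. Define $\partial_i,\partial_i'$ on $U^+$ by $\partial_i1=\partial_i'1=0$ and
$$\partial_i(e_jb)=\delta_{ij}b+q^{-(\alpha_i,\alpha_j)}e_j\partial_ib,\qquad \partial_i'(be_j)=\delta_{ij}b+q^{-(\alpha_i,\alpha_j)}(\partial_i'b)e_j .$$
With $c_i=q_i^{-1}-q_i$ we have $c_i[b,f_i]=(\partial_i'b)k_i^{-2}-k_i^2\partial_ib$.

The standard form on $U^+$ satisfies
$$\langle1,1\rangle=1,\qquad c_i\langle e_ib,b'\rangle=\langle b,\partial_ib'\rangle,\qquad c_i\langle be_i,b'\rangle=\langle b,\partial'_ib'\rangle,$$
and it is invariant under reversal of words [23]. On each weight space it is positive for small $q$ [16] and nondegenerate for $0<q<1$ [3]. Hence it is positive definite. Let $\mathcal B_\beta$ be an orthonormal basis of the weight space $U^+_\beta$.

On $V(\mu)$, with weights now including their $\delta$-component, put $\mathcal E(\xi)=\frac12(|\mu+\rho|^2-|\xi+\rho|^2)$. The quantum Casimir identity takes the form
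$$\|v\|^2=\sum_\beta q^{\mathcal E(\xi)+\mathcal E(\xi+\beta)}\sum_{b\in\mathcal B_\beta}\|bv\|^2\qquad(v\text{ of weight }\xi).\tag{A.1}$$
To check it, put $Y_\beta=\sum_{\mathcal B_\beta}b^*b$ and $X_\beta=\sum_{\mathcal B_\beta}b^*f_ib$. The commutator formula gives
$$Y_\beta f_i-X_\beta=f_iY_{\beta-\alpha_i}k_i^{-2}-q^{(\alpha_i,\beta-\alpha_i)}X_{\beta-\alpha_i}k_i^2 .$$
Consider the operator acting on weight $\xi$ by $\sum_\beta q^{\mathcal E(\xi)+\mathcal E(\xi+\beta)}Y_\beta$. Since $\mathcal E(\xi-\alpha_i)=\mathcal E(\xi)+(\alpha_i,\xi)$, the terms with $X$ cancel and this operator commutes with every $f_i$. It fixes $v_\mu$, so it is the identity.

### A.2 Decay of matrix elements

Put $N_\beta(s,t)=\sum_{b\in\mathcal B_\beta}|\langle v_s,bv_t\rangle|^2$. The quasi-$R$-matrix [23, Chapter 4] equals $\sum_\beta q^{(\beta,\rho)-(\beta,\beta)/2}\sum_{\mathcal B_\beta}b^*\otimes b$. Its diagonal element on $v_1\otimes v_1$ is the series (3.4), that is,
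$$\theta(z)=\sum_kz^kq^{gk}N_{k\delta}(1,1).$$
By (3.4) this series converges for $|z|<1$.

Suppose $e_iv_s=v_{s'}$, and let $y\in U^+_\beta$ represent the functional $b\mapsto\langle v_s,bv_t\rangle$. Since $f_iv_s=0$, we have $\partial_iy=0$, and so $\|e_iy\|^2=\|y\|^2/c_i$. From $\|y\|^2=\langle v_{s'},e_iyv_t\rangle$ we obtain
$$N_\beta(s,t)\le N_{\beta+\alpha_i}(s',t)/c_i .$$
Right multiplication moves $t$ in the same way. Going around the cycle, we reach $(1,1)$ in a bounded number of steps. Therefore, for every $\epsilon>0$,
$$N_\beta(s,t)\le C_\epsilon\,q^{-gk}(1+\epsilon)^k,\tag{A.2}$$
where $k$ is the coefficient of $\alpha_0$ in $\beta$. By reversal of words the same bound holds for $V^\vee$.

We use the classification of formal intertwiners [4]. For a finite-dimensional module $V'$, the intertwiners from $V(\mu)$ to the formal completion of $V(\lambda)\otimes V'$ are determined by their vacuum matrix elements. These are exactly the vectors $w\in V'$ of weight $\mu-\lambda$ with $e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}w=0$ for all $i$. For $V'=V$ this gives one intertwiner $\Phi$, up to a factor, for each arrow $\lambda\to\mu$.

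Let $\phi_m(w)$ be the component of $\Phi^*(v_\lambda\otimes w)$ with $L_0=h_\mu+m$, and put $J_m=\max_s\|\phi_m(v_s)\|^2$. For $b\in U_\beta^+$ we have
$$b\,\phi_m(w)=q^{(\beta,\lambda)/2}\phi_{m-k}(bw).$$
This vanishes unless $\beta-k\delta$ is a difference of two weights of $V$. On the weight of $\phi_m(v_s)$ we have $\mathcal E=m(\ell+g)+O(1)$. So (A.1) and (A.2) give
$$J_m\le C\sum_{k=0}^m\sigma^kp^{m-k}J_{m-k},\qquad \sigma=(1+\epsilon)q^{2\ell},\quad p=q^{2(\ell+g)} .$$
The numbers $J_m'=J_m/\sigma^m$ satisfy $J'_m\le C\sum_{i\le m}(p/\sigma)^iJ'_i$. They are bounded by the discrete Gronwall inequality. Hence
$$\|z^{L_0}\Phi^*y\|<\infty\qquad\text{for }|z|<q^{-\ell}\tag{A.3}$$
and all $y\in v_\lambda\otimes V$.

These vectors generate $V(\lambda)\otimes V$ under the $f_i$. For any $y$, the vector $\Phi^*y$ has finitely many weights modulo $\delta$ and is killed by a power of $e_i$. So its components have bounded $U_i$-spin, and $f_i$ acts on them with bounded norm. Thus (A.3) holds for all $y\in V(\lambda)\otimes V$. The same proof applies to $V^\vee$.

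### A.3 Unitarity

The intertwining relations read
$$\Phi_sx_i=q^{-(\alpha_i,\mathrm{wt}\,v_s)/2}x_i\Phi_s+k_i\sum_t(x_i)_{st}\Phi_t\qquad(x_i=e_i,f_i).$$
Taking adjoints shows that $\tilde\Phi_s=q^D\Phi_s^*q^{-D}$ are the components of a formal intertwiner from $V(\lambda)$ to $V(\mu)\otimes V^\vee$. By (A.3) for $\tilde\Phi$, the vectors $\Phi_sv=q^D\tilde\Phi_s^*q^{-D}v$ with $v\in V(\mu)$ are square summable.

The form $\langle\Phi v,\Phi v'\rangle$ on $V(\mu)$ is then defined and contravariant. So $\Phi$ is an isometry after normalization. By Schur's lemma the ranges for different $\mu$ are orthogonal.

An intertwiner of $H_\lambda\otimes V$ with itself is determined by its compression to $v_\lambda\otimes V$. Indeed, this subspace is stable under the $e_i$ and generates a dense subspace under the $f_i$. The compression is diagonal and commutes with those $e_i$ for which $(\lambda,\alpha_i)=0$. Removing the other edges cuts the cycle of basis vectors into segments, one for each arrow $\lambda\to\mu$.

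So the dimension of the algebra of intertwiners is at most the number of arrows. The projections $\Phi^{\lambda\mu}\Phi^{\lambda\mu*}$ therefore span it, and their sum is $1$. The same argument applies to $V^\vee$.

Now $\Psi_s$ is a multiple of $\tilde\Phi_s^*$, so $\sum_s\Psi_s\Psi_s^*$ is a scalar $c$. Then $\sum_s\Phi_s\mathsf r_\mu\Phi_s^*=c\,\mathsf r_\lambda$, and taking traces gives $c=1$. This proves (i).

The operator $\Phi_s(q^{-g})$ is a multiple of $\Psi_s$. By the three lines theorem, $\Phi_s(z)$ is uniformly bounded for $1\le|z|\le q^{-g}$. This gives the first claim of (ii). The second claim is (A.3) for $\tilde\Phi$. $\square$

## B Proof of Theorem 5.1(i)–(iii)

### B.1 Irreducibility

For $|z_k|=1$, let $X[z_1,\dots,z_m]$ be defined like $\pi_j(X)$, with $\boldsymbol\Phi(z_1)\cdots\boldsymbol\Phi(z_m)$ in place of $\boldsymbol\Phi^{[m]}$. By (4.5) and (4.6),
$$(1\otimes X)[z,z_1,\dots]=X[z_1,\dots],\qquad X[\dots,z,z',\dots]=(\check RX\check R^{-1})[\dots,z',z,\dots],\tag{B.1}$$
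where $\check R=\check R(z/z')$ acts on the two exchanged factors.

**Lemma B.1.** *If all $z_k$ lie in a fixed small arc around $1$, then $X[z_1,\dots,z_m]=\pi_j(\tilde X)$. The element $\tilde X\in\mathcal A_{\le j}$ depends only on $X$, the $z_k$ and $\check R$.*

*Proof.* By (B.1),
$$X[z,1,\dots,1]=\pi_j(X)+X_1[z,1,\dots,1],\qquad X_1=\check R(1/z)(1\otimes X)\check R(1/z)^{-1}-1\otimes X,$$
where $X_1$ occupies one more site. We have $\|X_1\|\le2\|\check R(1/z)-1\|\,\|X\|$. For $z$ near $1$, iteration gives a norm convergent series. In general we treat $z_1,z_2,\dots$ in turn, first moving each of them to the left end by (B.1). $\square$

Since $z^L\pi_j(X)z^{-L}=X[z,\dots,z]$, the lemma and the group law show that $\operatorname{Ad}z^L$ preserves $\pi_j(\mathcal A_{\le j})$ for all $|z|=1$. All of this applies equally to the type $A$ system $(H_{\Lambda_j},\Phi^{(1)},L_0)$.

Take $j=0$ in either system. There is a unit vector $\xi$ with $L\xi=0$, unique up to a phase, and it is a highest vector of weight $\Lambda_0$. The vector $f_0\xi$ spans the vectors of its weight with $L=1$. In type $A$ both facts are clear. In type $C$ they follow from $L^M\ge0$ and $h^C_a>0$ for $a>0$, because the weight $2\varepsilon_1$ occurs in $H^C_a$ only for $L_0\ge h^C_a+1$.

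Let $\mathcal C$ be the closure of $\pi_0(\mathcal A_{\le0})\xi$. It is graded by $L$ and by weights, so $f_0\xi$ either belongs to $\mathcal C$ or is orthogonal to it. For local $X$ and $x_i=e_i,f_i$, the coproduct gives
$$x_i\pi_0(X)=\pi_0(X')x_i+\pi_0\big((x_iX-X'x_i)k_i^{-1}\big)k_i,\qquad X'=k_i^{-1}Xk_i .\tag{B.2}$$

Suppose $f_0\xi\perp\mathcal C$. Then $\langle\xi,e_i\pi_0(X)\xi\rangle=0$ for all $i$ and $X$. By (B.2), the one-site density matrix $r$ of $\xi$, which is diagonal, satisfies $re_i=q_i^2e_ir$ for all $i$. Going around the cycle gives $r=q^{2g}r$, which is impossible.

So $f_0\xi\in\mathcal C$, and (B.2) shows that $\mathcal C$ is a submodule. In type $A$ it follows that $\mathcal C=H_{\Lambda_0}$.

In type $C$ we have $\boldsymbol\Phi^{[m]}\mathcal C=\mathcal C_{-m}\otimes V^{\otimes m}$, and the coproduct formula shows that $\mathcal C_{-m}$ is a submodule. Thus $\mathcal C_j=\bigoplus_aH^C_a\otimes M'_{j,a}$ for $j\le0$, where the family of subspaces $M'_{j,a}\subset M_{j,a}$ is preserved by $\varphi$ and $\varphi^*$.

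Insert these subspaces into (4.1) for $j=0$. The result is a submodule of $H_{\Lambda_0}\otimes H_{\Lambda_0}$ containing $v_{\Lambda_0}\otimes v_{\Lambda_0}$. By (4.2) it is invariant under the type $A$ local operators on the second factor. By the type $A$ result it contains $v_{\Lambda_0}\otimes H_{\Lambda_0}$, which generates the whole tensor product. Hence $\mathcal C=\mathcal H_0$.

So $\xi$ is separating for the commutant of $\pi_0(\mathcal A_{\le0})$. Decompose an element of the commutant into Fourier components under $\operatorname{Ad}z^L$. Components of negative degree kill $\xi$ and therefore vanish. Those of positive degree vanish by taking adjoints. The component of degree zero is a scalar on $\xi$, hence a scalar.

Thus $\pi_0$ is irreducible. So is every $\pi_j$, by periodicity and $\mathcal H_j\cong\mathcal H_{j-1}\otimes V$. This proves (ii).

Let $X_r$ be the translate of a local $X$ by $2nr$ sites to the left. Weak limit points of $\pi_0(X_r)$ lie in the commutant. Therefore
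$$\pi_0(X_r)\to\omega(X)\quad\text{weakly as }r\to\infty .\tag{B.3}$$

### B.2 The transfer matrix

Let $\mathcal F_j$ be the space of Hilbert–Schmidt operators on $\mathcal H_j$. Following the pattern of [13], define $T(z)\colon\mathcal F_j\to\mathcal F_{j-1}$ by
$$T(z)\chi=\sum_s\boldsymbol\Phi_s(z)\,\chi\,\boldsymbol\Psi_s(1/\bar z)^* .$$
For $|z|=1$, relations (4.5) show that $T(z)$ is unitary and maps $\mathbf r_j^{1/2}$ to $\mathbf r_{j-1}^{1/2}$. They also show that $T(1)$ intertwines left multiplication by $\pi_j(X)$ and by $\pi_{j-1}(X)$, for $X\in\mathcal A_{\le j-1}$.

We identify all $\mathcal F_j$ by $T(1)$ and call the resulting space $\mathcal F$. It carries a representation of $\mathcal A$ and the vector $\Omega=\mathbf r_j^{1/2}$. By (ii), $\Omega$ is cyclic and separating for each $\mathcal A_{\le j}$. So $\mathcal F$ is the GNS space of $\omega$.

By the last relation in (4.5), the operators $\boldsymbol\Psi(z)$ also satisfy (4.6). Since $K^{-1}\check R$ is unitary, we get $T(z)T(z')=T(z')T(z)$ on the unit circle. Hence $t(z)=T(1)^{-1}T(z)$ is a commuting family of unitaries on $\mathcal F$, independent of $j$.

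Let $\mathcal K_j$ be the operator $\chi\mapsto[L,\chi]$ on $\mathcal F_j$. It has integer spectrum, and
$$t(z)=z^{\mathcal K_{j-1}}z^{-\mathcal K_j}.\tag{B.4}$$
In particular $t(z)$ is single-valued.

For a local $X\in\mathcal A_{\le j-1}$, relations (4.5) give
$$t(z)^{-1}X\Omega=(X\otimes1)[1,\dots,1,z]\,\Omega .\tag{B.5}$$
By Lemma B.1, for $z$ in a small arc this equals $\iota_z(X)\Omega$ with $\iota_z(X)\in\mathcal A_{\le j}$. The map $\iota_z$ is a $*$-homomorphism. Since $\Omega$ is separating, it is independent of $j$ and commutes with translation by $2n$.

By Proposition 4.1, $t(z)$ extends to a uniformly bounded, strongly continuous family on $1\le|z|<q^{-1}$, holomorphic in the interior. If $\chi$ is a rank one operator made of eigenvectors of $L$, then $t(z)\chi$ is holomorphic on the larger annulus $q<|z|<q^{-1}$.

**Lemma B.2.** *For $1\le|z|<q^{-1}$ and $\chi\in\mathcal F$ we have $|\langle\chi,t(z)\chi\rangle|\le\|\chi\|^2$.*

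*Proof.* Let $C<\infty$ be the best constant in such an inequality on the whole annulus. For local $X$ put $f_X(z)=\langle X\Omega,t(z)X\Omega\rangle$. On the small arc, $f_X(z)=\omega(\iota_z(X)^*X)$. So (B.3) gives $f_{XX_r}\to f_X^2$ on that arc.

These functions are uniformly bounded. By the two-constants theorem they converge on the whole annulus. Hence $|f_X(z)|^2\le Cf_X(1)^2$. The vectors $X\Omega$ are dense, so $C^2\le C$. $\square$

### B.3 The gap

Realize $\mathcal F$ as an $L^2$ space on which the unitaries $t(z)$, and hence their Fourier coefficients $t_k$, act by multiplication. For the rank one vectors $\chi$ above, $\sum_k\|t_k\chi\|\,|z|^k<\infty$ when $q<|z|<q^{-1}$. Countably many of these vectors form a total set.

So at almost every point the series $\tau(z)=\sum_kt_kz^k$ is holomorphic on this annulus and represents $t(z)$. It satisfies $\tau(1)=1$ and $|\tau|=1$ on the unit circle. By Lemma B.2, $|\tau|\le1$ for $|z|\ge1$. The reflection identity $\tau(z)\overline{\tau(1/\bar z)}=1$ shows that $\tau$ has no zeros.

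The function $\mathcal U(x)=-\ln|\tau(q^{-2x})|$ is therefore nonnegative and harmonic for $0<\operatorname{Re}x<1/2$. It vanishes on the imaginary axis and has period $i\pi/\eta$. It is the Poisson integral of a positive periodic measure $\mathsf m$ on the line $\operatorname{Re}x=1/2$. Its normal derivative on the imaginary axis is
$$\frac{\partial\,\mathcal U}{\partial\operatorname{Re}x}(is)=\int_{\mathbb R}\frac{\pi\,d\mathsf m(s')}{\cosh^2\pi(s-s')} .$$
Integrate over a period. The left side gives $2\pi$ times the absolute winding number of $\tau$. The right side gives twice the mass of a period.

So either $\mathsf m=0$ and $\tau\equiv1$, or a period has mass at least $\pi$. In the second case, keeping only the period centred at $0$, we obtain
$$-\frac{d\tau}{dx}\Big|_{x=0}\ge\frac{\pi^2}{\cosh^2(\pi^2/2\eta)}=\gamma .$$
Let $\mathbf H$ be multiplication by $-d\tau/dx|_{x=0}$. Its spectrum lies in $\{0\}\cup[\gamma,\infty)$. Its kernel $\mathcal N$ is the space fixed by all $t(z)$.

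*Identification of $\mathbf H$.* Let $X$ be supported on the sites $1,\dots,m-1$, and regard it as an operator on the sites $0,\dots,m$. Put $\mathcal R=\check R_{m-1,m}(z)\cdots\check R_{0,1}(z)$. By (B.1) and (B.5),
$$t(z)^{-1}X\Omega-X\Omega=(\mathcal R^{-1}X\mathcal R-X)[z,1,\dots,1]\,\Omega .$$
Divide by $x$ and let $x\to0$ along the imaginary axis. Since $\boldsymbol\Phi(z)$ and its adjoint are strongly continuous, the right side tends to $[\mathsf H,X]\Omega$ in norm. The left side tends to $\mathbf HX\Omega$ pointwise. Hence $\mathbf HX\Omega=[\mathsf H,X]\Omega$.

*The kernel.* By (B.4), the operators $z^{\mathcal K_j}$ agree on $\mathcal N$ for all $j$. They preserve $\mathcal N$, because $t(z)w^{\mathcal K_j}=w^{\mathcal K_{j-1}}t(z/w)$. So $\mathcal N$ is the sum over $d\in\mathbb Z$ of the spaces $\bigcap_j\ker(\mathcal K_j-d)$. The projections $\mathcal P_d$ onto these spaces commute with translation by $2n$.

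Let $X$ be local with $\omega(X)=0$, and let $\pi_0(X_r)_d$ be the component of $\pi_0(X_r)$ of degree $d$ with respect to $L$. For large $r$,
$$\|\mathcal P_dX\Omega\|=\|\mathcal P_dX_r\Omega\|\le\|\pi_0(X_r)_d\,\mathbf r_0^{1/2}\|_{\mathrm{HS}} .$$
The eigenspaces of $L$ are finite-dimensional, so (B.3) implies that $\pi_0(X_r)_d\to0$ strongly. The right side therefore tends to zero, and $\mathcal N=\mathbb C\Omega$.

This proves the inequality in (i). The local vectors form a core for the GNS Hamiltonian, so that Hamiltonian is $\mathbf H$. In a ground state representation the commutant of $\mathcal A$ commutes with the Hamiltonian [2, Proposition 5.3.19]. It therefore preserves $\mathbb C\Omega$ and consists of scalars. Hence $\omega$ is pure.

### B.4 The period

Suppose that $\omega$ is invariant under translation by $k$, with $0<k<2n$. Then the irreducible representations $\pi_0$ and $\pi_k$ are equivalent after translation. By Lemma B.1, $\operatorname{Ad}z^L$ induces the same automorphisms in both. So the equivalence preserves $L$ up to a constant, and the lowest eigenspace of $L$ on $\mathcal H_k$ is one-dimensional.

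This eigenspace must lie in the sector $a=0$, because the lowest eigenspace of $L_0$ on $H_a^C$ has dimension greater than one for $a>0$. Thus $k=2i$.

The vector $v_{\Lambda_0}\otimes v_{\Lambda_k}$ defines an element of $M_{k,a}$ with $a=\min(k,2n-k)>0$. Its tensor product with the highest vector of $H^C_a$ has
$$L=h^C_a+\frac{a(n-a)}{2n(n+2)}=\frac{i(n-i)}n=|\bar\Lambda_i|^2,$$
where $\bar\Lambda_i$ is the weight of type $A$.

On the other hand, $\nu(k,0)=2\Lambda_i$ and $h_{2\Lambda_i}=|\bar\Lambda_i|^2$. In a level one module of type $A$, a vector of finite weight $\beta$ has $L_0\ge|\beta|^2/2$. So on $M_{k,0}$,
$$L^M\ge\min_\beta\tfrac12\big(|\beta|^2+|2\bar\Lambda_i-\beta|^2\big)-|\bar\Lambda_i|^2=\min_\beta|\beta-\bar\Lambda_i|^2=|\bar\Lambda_i|^2,$$
where $\beta$ runs over the root lattice. The sector $a=0$ is thus not strictly lower than the others. This contradiction proves (iii). $\square$

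## C Proof of Theorem 5.1(iv)

For imaginary $x$ put $w_j(x)=\operatorname{Tr}\big(\mathbf r_j\sum_s\boldsymbol\Phi_s^*\boldsymbol\Phi_s(z)\big)$. This function is differentiable, because $\operatorname{Tr}(\mathbf r_jL^2)<\infty$ for every $j$.

Take (4.6) with $(z_1,z_2)=(z,1)$, multiply by $\mathbf r_j\boldsymbol\Phi^{[2]*}$ and take the trace. This gives
$$w_{j-1}(x)-x\,\omega(\mathsf h_{j-1,j})+o(x)=K(z)\,w_j(x).$$
Summing over a period, we find that the energy per site is $-dK/dx$ at $x=0$.

We have $K=K_1W^C/W^A$, where the last two factors are the scalar exchange matrices with $c=a+2$. In each of the three cases the two-point function is a scalar $G(y)$ times $v_s\otimes v_{s+1}-q\,v_{s+1}\otimes v_s$. By (3.2) and (3.3),
$$W(z)=-u(z)\frac{G(1/z)}{G(z)},\qquad G(py)=q^{-(\varepsilon_1,\varepsilon_1)}\theta(py)\,u(py)\,G(y).$$
Hence $G(y)$ is a multiple of $y^\alpha\exp\sum_{k\ge1}I(q^{2k})y^k/k$, where
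$$\alpha=\frac{2-(\varepsilon_1,\varepsilon_1)}{2(\ell+g)},\qquad I(t)=\big(t^{-1}-t-\vartheta(t)\big)\frac{t^{\ell+g}}{1-t^{\ell+g}} .$$
It follows that
$$-\frac{dW}{dx}\Big|_{x=0}=-2\eta\coth\eta+4\eta\Big(\alpha+\sum_{k\ge1}I(q^{2k})\Big).$$
The three cases give the following values.

| | $\alpha$ | $I(t)$ |
|---|---|---|
| type $A$, level 1 | $\dfrac1{2n}$ | $\dfrac{t^n(1-t)}{1-t^n}$ |
| type $C$, level 1 | $\dfrac1{4(n+2)}$ | $\dfrac{t^{2n+3}(1-t)}{(1+t^{n+1})(1-t^{n+2})}$ |
| type $A$, level 2 | $\dfrac{n+1}{2n(n+2)}$ | $\dfrac{t^{n+1}(1-t)(1-t^{n+1})}{(1-t^n)(1-t^{n+2})}$ |

Adding the first two rows and subtracting the third gives $1/(4n)$ and $F(t)$. This proves (iv). $\square$
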